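\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{int}
\newcommand{\demph}[1]{{\sl #1}}

\title[A topological characterization of toric varieties]{A topological characterization of\\ rational and irrational toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Normal equivariant embeddings of an algebraic torus are classified by rational fans.
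We prove a purely topological counterpart.
Let $Y$ be a second countable, locally compact, equivariant embedding of a compactly generated abelian group $G$.
If the group law extends continuously to a neighborhood of the diagonal of $Y\times Y$ and every orbit contains an idempotent, then $Y$ is given by a polyhedral fan together with a closed subgroup of $G$ for each cone.
This one class contains toric varieties over all local fields, quasitoric and moment-angle manifolds, and irrational toric varieties.
For the last of these we obtain the equivalence of categories sought by Pir and Sottile.
The method also gives a topological version of the theorem of Putcha and Renner that a regular algebraic monoid with zero is reductive.
\end{abstract}

\maketitle

\section*{Introduction}

Hilbert asked ``how far Lie's concept of continuous groups of transformations is approachable in our investigations without the assumption of the differentiability of the functions''~\cite[Problem~5]{Hilbert}.
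The same may be asked of toric geometry.
Its basic theorem is that a normal separated equivariant embedding of a torus comes from a fan~\cite[Ch.~3]{CLS}.
The proof is algebraic in two essential places.
Sumihiro's Theorem~\cite{Sumihiro} supplies invariant affine charts, and finite generation of their coordinate rings makes the cones polyhedral.

Fans also govern many spaces that are not algebraic.
These include quasitoric manifolds and small covers~\cite{DJ}, moment-angle manifolds~\cite{BP}, and horofunction compactifications of polyhedral norms~\cite{JS}.
There are classifications by fans of topological toric manifolds~\cite{IFM}, of closed hyperbolic domains of nondegenerate $\RR^n$-actions~\cite{ZM}, and of complex manifolds with maximal torus actions~\cite{Ishida}.
Each of these starts from a smooth structure with linear local models, and its cones are simplicial.

Pir and Sottile~\cite{PS} attached an irrational toric variety $Y_\Sigma$ to every real fan $\Sigma$, in order to identify a space of Hausdorff limits with a secondary polytope.
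They showed that $Y_\Sigma$ is functorial in $\Sigma$ and determines it.
They left open the problem of obtaining an equivalence of categories, which calls for an intrinsic description of these spaces.
They expected that this would need further structure, leading to a sheaf of functions with a noetherian property.

We show that topology is enough, and not only in the irrational case.
Let $G$ be a compactly generated locally compact abelian group, such as $\RR^n$, $(\CC^\times)^n$, or a split $p$-adic torus.
Call a locally compact equivariant embedding $Y$ of $G$ a \demph{toric space} if the group law extends continuously to a neighborhood of the diagonal in $Y\times Y$, and $y^2$ lies in the orbit of $y$ for every $y\in Y$.
Our main result, Theorem~\ref{Th:main}, is that toric spaces are equivalent to fans in which each cone is marked by a closed subgroup of $G$.
Nothing is assumed about convexity, smoothness, or the number of orbits.
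The existence of affine charts (Lemma~\ref{L:Sumihiro}) and of finitely many monomial coordinates on them when $G$ is a Lie group (Corollary~\ref{C:monoid}) are conclusions.
Local compactness takes the place of noetherianity, and it is what forces the cones to be polyhedral (Lemma~\ref{L:polyhedral}).
The case $G=\RR^n$ with connected stabilizers solves the problem of Pir and Sottile (Corollary~\ref{C:irrational}).

The affine case belongs to the study of locally compact semigroups with a dense subgroup.
Hofmann~\cite{Hofmann} described those in which the subgroup has compact complement, and Owen~\cite{Owen} studied their product structure near an idempotent.
The closest earlier work that we know is by Stepp~\cite{Stepp}.
He considered unions of groups with a dense abelian subgroup, and found their structure when the idempotents are assumed to form the semilattice of faces of an orthant.

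Part of our argument does not use commutativity.
Putcha and Renner proved that an irreducible linear algebraic monoid with zero is regular exactly when its group of units is reductive~\cite{Putcha,Renner}.
Theorem~\ref{Th:reductive} derives reductivity modulo a compact torus, and a Weyl-invariant polyhedral cone, from topological hypotheses.
It falls short of a classification of such monoids.
Our spaces are Hausdorff, so toric quasifolds and noncommutative toric varieties are outside our scope.

Section~\ref{S:irrational} recalls irrational toric varieties.
In Section~\ref{S:marked} we define toric spaces and construct one from each marked fan.
Section~\ref{S:zero} extracts a polyhedral cone from a locally compact monoid with zero.
Section~\ref{S:reductive} treats noncommutative monoids and is not needed afterwards.
The classification is proved in Section~\ref{S:classification}.

\section{Irrational Toric Varieties}\label{S:irrational}

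A \demph{space} is a second countable, locally compact Hausdorff space.
All topological groups and monoids are spaces unless we say otherwise, and their multiplication is jointly continuous.
Spaces are metrizable, so we may argue with sequences.

\begin{lemma}\label{L:test}
Let $\psi\colon Y\to Y'$ be a function between spaces and let $G\subset Y$ be dense.
If $\psi(g_i)\to\psi(y)$ whenever $g_i\in G$ and $g_i\to y$, then $\psi$ is continuous.
\end{lemma}

\begin{proof}
Given $y_i\to y$, choose $g_i\in G$ within $1/i$ of $y_i$ such that $\psi(g_i)$ is within $1/i$ of $\psi(y_i)$.
Then $g_i\to y$, and so $\psi(y_i)\to\psi(y)$.
\end{proof}

Let $N$ be a finite-dimensional real vector space.
A \demph{cone} $\sigma\subset N$ is a convex polyhedral cone containing no line.
Write $\langle\sigma\rangle$, $\sigma^\circ$, $\sigma^\vee$, and $\sigma^\perp$ for its span, relative interior, dual, and annihilator.
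A \demph{fan} is a nonempty countable set of cones, closed under taking faces, any two of which meet in a common face.

For a face $\tau$ of $\sigma$, identify $v+\langle\tau\rangle\in N/\langle\tau\rangle$ with the function on $\sigma^\vee$ whose value at $u$ is $e^{-u\cdot v}$ if $u\in\tau^\perp$ and is $0$ otherwise.
These functions, with pointwise convergence and multiplication, form the \demph{irrational affine toric variety}
\[
  V_\sigma\ =\ \bigsqcup_{\tau\text{ a face of }\sigma} N/\langle\tau\rangle\,.
\]
The product of $v+\langle\tau\rangle$ and $v'+\langle\tau'\rangle$ is $v+v'+\langle\tau\vee\tau'\rangle$, where $\tau\vee\tau'$ is the smallest face containing $\tau$ and $\tau'$.
For a fan $\Sigma$, the \demph{irrational toric variety} $Y_\Sigma$ is glued from the $V_\sigma$ for $\sigma\in\Sigma$.

\begin{proposition}[{\cite[Sects.~3 and 4]{PS}}]\label{P:PS}
Evaluation at a finite set of generators of $\sigma^\vee$ identifies $V_\sigma$ with a closed submonoid of an orthant, in which $N$ is dense.
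If $\tau$ is a face of $\sigma$, then $V_\tau$ is an open subspace of $V_\sigma$.
If $\Sigma$ is finite and complete, then $Y_\Sigma$ is compact.
\end{proposition}

A sequence $v_i\in N$ is \demph{deep in $\sigma$} if $u\cdot v_i\to\infty$ for all $u\in\sigma^\vee\smallsetminus\sigma^\perp$.
Bounded perturbations do not affect this.
By the definition of the topology, $v_i\to v+\langle\sigma\rangle$ in $V_\sigma$ if and only if $v_i\to v$ modulo $\langle\sigma\rangle$ and $v_i$ is deep in $\sigma$.

Note that $Y_\Sigma$ is Hausdorff.
Indeed, two points with no disjoint neighborhoods are limits of one sequence in $N$, taken in charts $V_\sigma$ and $V_{\sigma'}$.
As $(\sigma\cap\sigma')^\vee=\sigma^\vee+(\sigma')^\vee$, this sequence converges in $V_{\sigma\cap\sigma'}$, and so the two limits agree.

\section{Toric Spaces From Marked Fans}\label{S:marked}

Let $G$ be a compactly generated abelian group, written multiplicatively.
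Then $G\simeq\RR^a\times\ZZ^b\times K$ with $K$ compact~\cite[Thm.~9.8]{HR}.
Let $N\simeq\RR^{a+b}$ be dual to the vector space of continuous homomorphisms $G\to\RR$.
The natural homomorphism $\nu\colon G\to N$ is proper and has cocompact image.
A closed subgroup $S\subset G$ is again compactly generated, and $\nu(S)$ is cocompact in its span $N_S$.
It follows that $G/S\to N/N_S$ is proper.

\subsection{Toric spaces}
An \demph{embedding} of $G$ is a space $Y$ containing $G$ as a dense subspace, such that translation extends to a continuous action of $G$ on $Y$.
Being locally compact and dense, $G$ is open in $Y$.
An embedding is a \demph{toric space} if it has the following two properties.
\begin{enumerate}
\item[(T1)] There is a continuous map $(x,y)\mapsto xy$ from an open neighborhood of the diagonal in $Y\times Y$ to $Y$ that agrees with the group law of $G$ where both are defined.
\item[(T2)] For every $y\in Y$, we have $y^2\in Gy$.
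\end{enumerate}
A \demph{map} from a toric space for $G$ to one for $G'$ is a continuous map that restricts to a homomorphism $G\to G'$.

\begin{example}
An irrational toric variety is a toric space for $N$.
If $F$ is a local field, then the $F$-points of a normal split toric variety form a toric space for $(F^\times)^n$, because its affine charts are monoids whose orbits contain idempotents.
A topological toric manifold~\cite{IFM} is a toric space for $(\CC^\times)^n$, because it is covered by invariant copies of the monoid $\CC^n$.\hfill$\diamond$
\end{example}

\begin{example}
Each hypothesis is needed.
Compactify $\RR^2$ by its circle of directions.
If $v,w\in\RR^2$ tend to the same boundary point, then so does $v+w$.
Thus addition extends to the diagonal, but it extends to no neighborhood of the diagonal.
The monoid $\{a+b\epsilon\mid a\geq0\}\subset\RR[\epsilon]/(\epsilon^2)$ is an embedding of $\RR^2$ with four orbits that satisfies (T1) but not (T2).
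Lastly, adjoin to $\RR^3$ an absorbing element whose basic neighborhoods are given by the translates of a round cone.
This is a Hausdorff monoid satisfying (T1) and (T2), but it is not locally compact.\hfill$\diamond$
\end{example}

\subsection{Marked fans}
A \demph{marked fan} $(\Sigma,S)$ for $G$ is a fan $\Sigma$ in $N$ with a closed subgroup $S_\sigma\subset G$ for each $\sigma\in\Sigma$, such that
\[
  S_{\{0\}}=\{1\}\,,\qquad N_{S_\sigma}=\langle\sigma\rangle\,,\qquad\text{and}\qquad S_\tau\subset S_\sigma\ \text{ if $\tau$ is a face of $\sigma$}\,.
\]
Let $Y(\Sigma,S):=\bigsqcup_{\sigma\in\Sigma}G/S_\sigma$.
The maps $G/S_\sigma\to N/\langle\sigma\rangle$ combine to give $\rho\colon Y(\Sigma,S)\to Y_\Sigma$.
Set $W_\sigma:=\rho^{-1}(V_\sigma)$ and let $\pi_\sigma\colon W_\sigma\to G/S_\sigma$ send $gS_\tau$ to $gS_\sigma$.
Give $Y(\Sigma,S)$ the topology generated by the preimages of open sets under $\rho$ and the $\pi_\sigma$.

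Suppose that a cone $\sigma$ spans $N_H$ for a closed subgroup $H$ of $G$.
A sequence $g_i\in G$ \demph{tends to $gH$ along $\sigma$} if $g_iH\to gH$ in $G/H$ and $\nu(g_i)$ is deep in $\sigma$.
A sequence has \demph{direction} $v\in N$ if $\nu(g_i)-iv$ is bounded.
Such sequences exist for all $v$, and they may be chosen in $H$ when $v\in N_H$.

\begin{lemma}\label{L:direction}
Let $g_i$ have direction $v$.
If $v\in\sigma^\circ$, then every subsequence has a further subsequence that tends to a coset of $H$ along $\sigma$.
If some subsequence tends to a coset of $H$ along $\sigma$, then $v\in\sigma^\circ$.
\end{lemma}

\begin{proof}
As $G/H\to N/\langle\sigma\rangle$ is proper, a subsequence is relatively compact in $G/H$ exactly when $v\in\langle\sigma\rangle$.
Its image under $\nu$ is deep in $\sigma$ exactly when $u\cdot v>0$ for all $u\in\sigma^\vee\smallsetminus\sigma^\perp$.
These two conditions define $\sigma^\circ$.
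\end{proof}

\begin{proposition}\label{P:construction}
$Y(\Sigma,S)$ is a toric space, $\rho$ is proper, and each $W_\sigma$ is a topological monoid.
A sequence in $G$ converges to $gS_\sigma$ if and only if it tends to $gS_\sigma$ along $\sigma$.
\end{proposition}

\begin{proof}
If $\sigma$ is a face of $\sigma'$, then the restriction of $\pi_{\sigma'}$ to $W_\sigma$ factors through $\pi_\sigma$.
Hence, for $y\in G/S_\sigma$,
\begin{equation}\label{Eq:convergence}
  y_i\to y\quad\Longleftrightarrow\quad \rho(y_i)\to\rho(y)\ \text{ and }\ \pi_\sigma(y_i)\to y\,.
\end{equation}
This gives the last assertion and the continuity of the action.
If $s_i\in S_\sigma$ has direction in $\sigma^\circ$, then $gs_i\to gS_\sigma$, so $G$ is dense.

The topology is second countable.
It is Hausdorff, because a fiber of $\rho$ lies in one $G/S_\sigma$, whose points are separated by $\pi_\sigma$.
Suppose that $\rho(y_i)\to z\in N/\langle\sigma\rangle$.
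Then eventually $y_i\in W_\sigma$, and the image of $\pi_\sigma(y_i)$ in $N/\langle\sigma\rangle$ converges to $z$.
Thus a subsequence of $\pi_\sigma(y_i)$ converges to a point over $z$, and by~\eqref{Eq:convergence} so does that subsequence of $y_i$.
Therefore $\rho$ is proper and $Y(\Sigma,S)$ is locally compact.

On $W_\sigma$, set $gS_\tau\cdot g'S_{\tau'}:=gg'S_{\tau\vee\tau'}$.
Sequences converging to these two factors eventually lie in $W_{\tau\vee\tau'}$, on which $\rho$ and $\pi_{\tau\vee\tau'}$ are homomorphisms.
By~\eqref{Eq:convergence}, the product is continuous.
These products agree on overlaps, which gives (T1), and (T2) is clear.
\end{proof}

\begin{example}
Let $G=N\times K$ with $K$ compact, and let $S_\sigma=\langle\sigma\rangle\times K_\sigma$.
Then $Y(\Sigma,S)$ is obtained from $Y_\Sigma\times K$ by dividing by $K_\sigma$ over the orbit of $\sigma$.
For trivial $K$ this is $Y_\Sigma$.
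When $\Sigma$ is the normal fan of a polytope, $Y_\Sigma$ is that polytope~\cite[Sect.~4.4]{PS}.
We thus recover the construction of quasitoric manifolds, small covers, and moment-angle manifolds in~\cite{DJ}.
Stabilizers need not be of this form: the ray in $G=\RR$ marked by $\ZZ$ gives a line spiraling onto a circle.\hfill$\diamond$
\end{example}

\subsection{Maps of marked fans}
A continuous homomorphism $\phi\colon G\to G'$ induces a linear map $\phi_N\colon N\to N'$.
It is a \demph{map of marked fans} $(\Sigma,S)\to(\Sigma',S')$ if for each $\sigma\in\Sigma$ there is a cone $\sigma'\in\Sigma'$ with $\phi_N(\sigma^\circ)\subset(\sigma')^\circ$ and $\phi(S_\sigma)\subset S'_{\sigma'}$.

\begin{proposition}\label{P:maps}
A continuous homomorphism $\phi$ extends to a map $Y(\Sigma,S)\to Y(\Sigma',S')$ if and only if it is a map of marked fans.
The extension is unique.
\end{proposition}

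\begin{proof}
Given a map of marked fans, send $gS_\sigma$ to $\phi(g)S'_{\sigma'}$.
If $u\in(\sigma')^\vee\smallsetminus(\sigma')^\perp$, then $u\circ\phi_N$ is positive on $\sigma^\circ$.
So $\phi_N$ takes sequences deep in $\sigma$ to sequences deep in $\sigma'$.
Continuity follows from Proposition~\ref{P:construction} and Lemma~\ref{L:test}.

Conversely, an extension is unique and equivariant, as $G$ is dense.
It sends the point $S_\sigma$ into some orbit $G'/S'_{\sigma'}$, so $\phi(S_\sigma)\subset S'_{\sigma'}$.
A sequence in $S_\sigma$ with direction $v\in\sigma^\circ$ converges to that point, so $\phi_N(v)\in(\sigma')^\circ$ by Lemma~\ref{L:direction}.
\end{proof}

\section{Locally Compact Monoids With Zero}\label{S:zero}

Let $M$ be a topological monoid, not necessarily commutative, with a zero $0\neq1$.
For a compact neighborhood $W$ of $0$, the set
\begin{equation}\label{Eq:U}
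   U\ :=\ \{x\in W\mid xW\subset W\}
\end{equation}
is compact and closed under multiplication.
It is a neighborhood of $0$, as $0\cdot W=\{0\}$ and $W$ is compact.

In this section, $G$ is a topological group that is a dense subspace and a submonoid of $M$.
It is open, and it contains every unit $x$, because the open set $xG$ meets $G$.
We assume that $G$ contains a \demph{contraction}, that is, a central element $s$ with $s^n\to0$.

\subsection{The gauge}
We begin with a substitute for the logarithm of a norm.

\begin{lemma}\label{L:gauge}
There is a function $p\colon M\to\ZZ\cup\{-\infty\}$, finite except at $0$, such that
\begin{enumerate}
\item $p(xy)\leq p(x)+p(y)$ and $p(sx)=p(x)-1$.
\item The sets $\{p\leq n\}$ form a basis of compact neighborhoods of $0$, and every compact set lies in one of them.
\item A subset of $G$ on which $p(g)$ and $p(g^{-1})$ are bounded above is relatively compact in $G$.
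\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ is compact, then $s^nC$ eventually lies in any given neighborhood of $0$.
Hence, for a compact neighborhood $C$ of $0$, the set $W:=\bigcup_{n\geq0}s^nC$ is compact.
As $sW\subset W$, the set $U$ of~\eqref{Eq:U} satisfies $sU\subset U$.
Put $p(x):=\inf\{n\in\ZZ\mid s^nx\in U\}$, so that $\{p\leq n\}=s^{-n}U$.
This gives (2), and (1) holds as $UU\subset U$ and $s$ is central.
For (3), any sequence in the subset has a subsequence with $g_i\to x$ and $g_i^{-1}\to y$ in $M$.
Then $xy=yx=1$, so $x\in G$.
\end{proof}

Thus $x_i\to0$ if and only if $p(x_i)\to-\infty$, and a set is relatively compact in $M\smallsetminus\{0\}$ if and only if $p$ is bounded on it.
Multiplying by elements of a compact subset of $G$ changes $p$ by a bounded amount.

Call $M$ \demph{semiprime} if $xMx\neq\{0\}$ for all $x\neq0$.
This holds if $M$ is regular ($x\in xMx$ for all $x$), and also if $x^2\neq0$ for all $x\neq0$.
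The next lemma resembles a property of linear groups found by Abels, Margulis, and Soifer~\cite{AMS}.

\begin{lemma}\label{L:semiprime}
If $M$ is semiprime, there are a finite set $F\subset G$ and a constant $c$ such that for each $x\neq0$, some $y\in F$ satisfies $p(xyx)\geq2p(x)-c$.
\end{lemma}

\begin{proof}
Multiplying by a power of $s$, we may assume that $p(x)=0$.
The closure $Z$ of $\{p=0\}$ is compact and omits $0$.
As $G$ is dense, for each $z\in Z$ there is a $y\in G$ with $zyz\neq0$.
Then $p(xyx)$ is bounded below for $x$ in a neighborhood of $z$, and finitely many of these neighborhoods cover $Z$.
\end{proof}

\subsection{Polyhedrality}
Let $A$ be a finite-dimensional real vector space.
A \demph{flat} is a function $a\colon A\to G$ with two properties.
First, $a(v+w)\in C\,a(v)a(w)$ for a fixed compact set $C\subset G$.
Second, a subset of $A$ is bounded if and only if its image is relatively compact in $G$.
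Fix a flat and set $P(v):=p(a(v))$.

For some constant $c$, the function $P+c$ is subadditive, and $P$ is bounded on bounded sets.
It follows that $|P(v)-P(w)|=O(1+|v-w|)$.
As in the spectral radius formula for Banach algebras, Fekete's Lemma shows that
\[
   q(v)\ :=\ \lim_{t\to\infty}P(tv)/t
\]
exists and that $q\leq P+c$.
The function $q$ is \demph{sublinear} (subadditive and positively homogeneous).
By the estimate on $P(v)-P(w)$, the convergence is uniform on the unit sphere.
Thus the \demph{excess} $E:=P-q$ is bounded below, and for each $\varepsilon>0$ there is a constant $c_\varepsilon$ with $E(v)\leq\varepsilon|v|+c_\varepsilon$.

\begin{lemma}\label{L:excess}
Let $B\subset A$ be a subspace with a norm $|\cdot|$, and let $c\geq0$.
Suppose that for each $v\in B$ there is a $v'\in B$ with $|v'|\leq2|v|+c$ and $E(v')\geq2E(v)-c$.
Then $E\leq c$ on $B$.
\end{lemma}

\begin{proof}
Iterating $k$ times gives $v_k$ with $|v_k|\leq2^k(|v|+c)$ and $E(v_k)\geq2^k(E(v)-c)$.
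Therefore $E(v)-c\leq\varepsilon(|v|+c)+2^{-k}c_\varepsilon$.
Let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{L:polyhedral}
If $E$ is bounded, then $q$ is the support function of a polytope in $A^*$.
\end{lemma}

\begin{proof}
Being sublinear, $q$ is the support function of a compact convex set $Q$.
Suppose that $Q$ is not a polytope.
Its exposed points are dense among its extreme points~\cite[Thm.~18.6]{Rock}, so there are $v_1,v_2,\dotsc\in A$ that expose distinct points of $Q$.
For $i\neq j$, we then have $\delta_{ij}:=q(v_i)+q(v_j)-q(v_i+v_j)>0$.

Set $x_{i,n}:=s^{P(nv_i)}a(nv_i)$, so that $p(x_{i,n})=0$.
All these points lie in one compact set.
Let $x_i$ be a limit of a subsequence of $x_{i,n}$ as $n\to\infty$.
Since $E$ is bounded,
\[
   p(x_{i,m}\,x_{j,n})\ =\ q(mv_i+nv_j)-mq(v_i)-nq(v_j)+O(1)\,,
\]
uniformly in all four indices.
For $i\neq j$, the right side is at most $-\min\{m,n\}\delta_{ij}+O(1)$, and so $x_ix_j=0$.
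For $i=j$ it is $O(1)$, and so all the squares $x_i^2$ lie in one compact subset of $M\smallsetminus\{0\}$.

Pass to a subsequence for which $x_i\to x$.
Then $x^2=\lim x_ix_{i+1}=0$, while $x^2=\lim x_i^2\neq0$.
This is a contradiction.
\end{proof}

\begin{lemma}\label{L:cone}
Suppose that $E$ is bounded, and that for some $w\in A$ we have $P(v+nw)=P(v)-n+O(1)$, uniformly in $v\in A$ and $n\in\ZZ$.
Then $\sigma:=\{q\leq0\}$ is a cone that spans $A$, the set $a(\sigma)$ is relatively compact in $M$, and $a(v_i)\to0$ if and only if $v_i$ is deep in $\sigma$.
\end{lemma}

\begin{proof}
Rescaling the hypothesis gives $q(v+tw)=q(v)-t$ for all real $t$.
By Lemma~\ref{L:polyhedral}, $q(v)=\max_j(-u_j\cdot v)$ for finitely many $u_j\in A^*$, and $q(\pm w)=\mp1$ forces $u_j\cdot w=1$.
Thus $\sigma$ is polyhedral, $w$ is an interior point, and the $u_j$ are nonzero generators of $\sigma^\vee$.
So $v_i$ is deep in $\sigma$ exactly when $q(v_i)\to-\infty$, that is, when $a(v_i)\to0$.
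As $P$ is bounded above on $\sigma$, the set $a(\sigma)$ is relatively compact.
By Lemma~\ref{L:gauge}(3), a line in $\sigma$ would have relatively compact image in $G$, which is impossible.
\end{proof}

\begin{proposition}\label{P:abelian}
Suppose that $G$ is abelian and compactly generated, and that $x^2\neq0$ for all $x\neq0$.
There is a cone $\sigma$ spanning $N$ such that a sequence $g_i\in G$ converges to $0$ if and only if $\nu(g_i)$ is deep in $\sigma$.
Every sequence with direction in $\sigma$ is relatively compact in $M$.
\end{proposition}

\begin{proof}
Choose $a\colon N\to G$ with $\nu(a(v))-v$ bounded.
As $\nu$ is proper, $a$ is a flat and $p(g)=P(\nu(g))+O(1)$.
Lemma~\ref{L:semiprime} and commutativity give $P(2v)\geq2P(v)-c$ for some $c\geq 0$.
By Lemma~\ref{L:excess} with $v'=2v$, the excess is bounded.
Apply Lemma~\ref{L:cone} with $w=\nu(s)$.
\end{proof}

\section{Reductive Groups of Units}\label{S:reductive}

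Let $G$ be a connected Lie group.
The maximal compact subgroup $T$ of its nilradical is a central torus, and the nilradical of $G/T$ is simply connected.
If $G$ has reductive Lie algebra and its semisimple part has finite center, then it has a Cartan decomposition $G=K\exp(\fa)K$ with $K$ compact.

\begin{theorem}\label{Th:reductive}
Let $M$ be a semiprime topological monoid with zero, whose group of units $G$ is a dense connected Lie group containing a contraction.
\begin{enumerate}
\item The Lie algebra of $G/T$ is reductive.
\item Suppose that $G$ has reductive Lie algebra and its semisimple part has finite center.
Then there is a Weyl-invariant cone $\sigma$ spanning $\fa$ such that, for $k_i,k'_i\in K$, we have $k_i\exp(v_i)k'_i\to0$ if and only if $v_i$ is deep in $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $\fn$ be the Lie algebra of the nilradical of $G/T$ and let $A$ be its center.
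Choosing a lift $a(v)\in G$ of each $\exp(v)$ gives a flat $a\colon A\to G$.
For $y\in G$ we have
\begin{equation}\label{Eq:conjugate}
   |P(\Ad(y)v)-P(v)|\ \leq\ p(y)+p(y^{-1})+O(1)\,,
\end{equation}
so $q$ and the seminorm $\|v\|:=\max\{q(v),q(-v)\}$ are $\Ad$-invariant.
As $a(v)\,y\,a(v)$ lies in $T\,a(v+\Ad(y)v)\,y$, Lemma~\ref{L:semiprime} gives a constant $c\geq0$ and, for each $v$, an element $y\in F$ such that
\begin{equation}\label{Eq:double}
   v'\ :=\ v+\Ad(y)v\qquad\text{satisfies}\qquad P(v')\ \geq\ 2P(v)-c\,.
\end{equation}

We claim that $\|\cdot\|$ is a norm.
If not, let $B$ be a minimal nonzero invariant subspace of its kernel.
On $B$ we have $E=P$, and this is unbounded above by Lemma~\ref{L:gauge}(3).
By~\eqref{Eq:double} and Lemma~\ref{L:excess}, $B$ has no invariant norm, so $G$ acts on it as an unbounded irreducible group.
The trace form is nondegenerate on the algebra spanned by an irreducible group, so this group has unbounded traces.
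Thus some $y\in G$ has an eigenvalue of modulus greater than $1$ on $B$.

Let $B'$ consist of those $v\in B$ for which $P(tv)\leq c_v\log(2+|t|)$ for some $c_v$ and all real $t$.
This is an invariant subspace.
If $v$ lies in the expanding subspace of $\Ad(y)$, then $\Ad(y)^{-n}(tv)$ lies in the unit ball for some $n=O(\log(2+|t|))$.
Applying~\eqref{Eq:conjugate} to $y^n$ shows that $v\in B'$.
Hence $B'=B$, and expanding in a basis gives $P(v)\leq O(\log(2+|v|))$ on $B$.
Now iterate~\eqref{Eq:double}, starting from a $v_0\in B$ with $P(v_0)>c$.
The iterates $v_k$ grow at most exponentially, so $P(v_k)\leq O(k)$.
But $P(v_k)\geq2^k(P(v_0)-c)$.
This contradiction proves the claim.

If $\fn$ were not abelian, some bracket $z=[\xi,\eta]$ of its elements would be a nonzero element of $A$.
Then $\exp(\pm n^2z)$ is a commutator of $\exp(\pm n\xi)$ and $\exp(n\eta)$, so $P(\pm n^2z)\leq O(n)$ and $\|z\|=0$.
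Therefore $A=\fn$.

In~\eqref{Eq:double} we have $q(v')\leq2q(v)$ and $\|v'\|\leq2\|v\|$.
By Lemmas~\ref{L:excess} and~\ref{L:polyhedral}, $q$ is the support function of a polytope.
The connected group $G$ permutes its vertices, and so it fixes them.
They span $\fn^*$ because $\|\cdot\|$ is a norm, and thus $\fn$ is central in the Lie algebra of $G/T$.
The radical $\fr$ of that Lie algebra satisfies $[\fr,\fr]\subset\fn$, so $\fr$ is nilpotent.
Then $\fr=\fn$ is central, which proves (1).

For (2), use the flat $\exp\colon\fa\to G$.
Let $\mu\colon G\to\fa$ be the Cartan projection to a Weyl chamber.
As $K$ is compact, $q$ is Weyl-invariant and $p=P\circ\mu+O(1)$.
A standard consequence of Kostant's convexity theorem~\cite{Kostant} is that $\mu(gh)$ lies in the convex hull of the Weyl orbit of $\mu(g)+\mu(h)$.
So $q\circ\mu$ and $|\mu|$ are subadditive, where $|\cdot|$ is a Weyl-invariant norm.
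Given $v\in\fa$, take $y\in F$ from Lemma~\ref{L:semiprime} for $x=\exp(v)$, and put $v':=\mu(xyx)$.
Then
\[
  |v'|\leq2|v|+O(1)\,,\qquad q(v')\leq2q(v)+O(1)\,,\qquad P(v')\geq2P(v)-O(1)\,.
\]
By Lemma~\ref{L:excess}, the excess is bounded.
The central element $s$ equals $k\exp(w)$ with $k\in K$ and $w\in\fa$ central, so Lemma~\ref{L:cone} applies.
\end{proof}

\section{The Classification of Toric Spaces}\label{S:classification}

Let $G$ again be abelian and compactly generated, and let $Y$ be a toric space for $G$.
Let $X$ be the union of all open subsets of $Y\times Y$ to which the group law extends continuously.
As $G$ is dense, these extensions agree on overlaps.
The set $X$ contains the diagonal and $G\times Y$, and it is symmetric and $(G\times G)$-invariant.
On it we have $xy=yx$ and $(gx)(hy)=gh(xy)$.

If $y^2=gy$, then $g^{-1}y$ is idempotent.
If $e$ and $ge$ are both idempotent, then $g^2e=ge$, and so $ge=e$.
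Thus each orbit contains exactly one idempotent.
Write $S_e$ for the stabilizer of an idempotent $e$.

\subsection{Affine charts}

\begin{lemma}\label{L:orbits}
Let $e,f\in Y$ be idempotents.
\begin{enumerate}
\item If $e\in\overline{Gf}$, then $(e,f)\in X$ and $ef=e$.
\item The orbit $Ge$ is open in its closure, and $G/S_e\to Ge$ is a homeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take an open neighborhood $O$ of $e$ with $O\times O\subset X$.
It meets $Gf$, so $O\times\{f\}\subset X$.
The map $y\mapsto yf$ is continuous on $O$ and fixes each point of $O\cap Gf$, so it fixes $e$.

For (2), we use a Baire category argument, as in~\cite{Glimm}.
The points of $Z:=\overline{Ge}$ whose orbits are dense in $Z$ form the intersection of the dense open sets $GO$, where $O$ runs over a countable basis of nonempty open subsets of $Z$.
If $Gf$ is such an orbit, then $e=ef=f$ by (1).
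Thus $Ge$ is a dense $G_\delta$ in $Z$.
Let $C$ be a compact neighborhood of $1\in G$.
Countably many translates of $Ce$ cover $Ge$, so $Ce$ has interior in $Z$.
Then $C^{-1}Ce$ is a neighborhood of $e$ in $Z$.
As $C$ was arbitrary, the orbit map $G\to Z$ is open.
\end{proof}

For an idempotent $e$, set $W_e:=\{y\in Y\mid e\in\overline{Gy}\}$.
The following takes the place of Sumihiro's Theorem.

\begin{lemma}\label{L:Sumihiro}
The set $W_e$ is an invariant open neighborhood of $e$ and a commutative topological monoid.
The map $y\mapsto ye$ is a continuous homomorphism $W_e\to Ge\simeq G/S_e$.
\end{lemma}

\begin{proof}
The map $y\mapsto ye$ is continuous near $e$, and it takes values in $\overline{Ge}$ as $G$ is dense.
By Lemma~\ref{L:orbits}(2), $e$ has an open neighborhood $O$ with $O\times O\subset X$ and $Oe\subset Ge$.
Let $y\in O$ and choose $g_i\in G$ converging to $e$.
Then $g_iy\to ey\in Ge$, and so $y\in W_e$.
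Conversely, every orbit in $W_e$ meets every neighborhood of $e$.
Thus $W_e=GO'$ for every open neighborhood $O'\subset O$ of $e$.
In particular, $W_e$ is open, $W_e\times W_e\subset X$, and $W_e\,e\subset Ge$.
Choosing $O'$ with $O'O'\subset O$ shows that $W_e$ is closed under multiplication.
The remaining identities follow from the density of $G$.
\end{proof}

Let $M_e:=\{y\in W_e\mid ye=e\}$.
This is a closed submonoid of $W_e$ with zero $e$.
By Lemma~\ref{L:orbits}(1), it is the union of the sets $S_ef$ for the idempotents $f\in W_e$.
If $g_i\in G$ converges to $y\in M_e$, then $g_ie\to e$, so that $g_i=c_is_i$ with $c_i\to1$ and $s_i\in S_e$.
Then $s_i\to y$, and thus $S_e$ is dense in $M_e$.

\begin{lemma}\label{L:finite}
The monoid $W_e$ has finitely many orbits.
\end{lemma}

\begin{proof}
We use induction on $\dim N_{S_e}$.
Fix $s_i\in S_e$ converging to $e$, and let $f\neq e$ be an idempotent of $W_e$.
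As $e=fe$, we have $S_f\subset S_e$ and $s_if\to e$.
Thus $S_ef$ is not closed, $S_e/S_f$ is not compact, and $\dim N_{S_f}<\dim N_{S_e}$.
By induction, $W_f$ has finitely many orbits.
(When $N_{S_e}=0$, there is no such $f$.)

Let $U$ be a compact neighborhood of $e$ in $M_e$ and let $C$ be a compact symmetric set generating $S_e$.
The set $S_ef$ meets $U$.
It is not contained in $U$, for otherwise a subsequence of $s_i^{-1}f$ would converge to some $y\in M_e$, giving $f=s_i(s_i^{-1}f)\to ey=e$.
Hence $S_ef\cap U$ is not stable under $C$, and so $S_ef$ meets the compact set $CU\smallsetminus\Int U$.
This compact set does not depend on $f$ and omits $e$.
It is therefore covered by finitely many of the open sets $W_{f'}$ with $f'\in W_e$ and $f'\neq e$, and it meets only finitely many orbits.
\end{proof}

\begin{lemma}\label{L:localcone}
There is a cone $\sigma_e$ spanning $N_{S_e}$ such that a sequence in $G$ converges to $ge$ if and only if it tends to $gS_e$ along $\sigma_e$.
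Every sequence in $S_e$ with direction in $\sigma_e$ is relatively compact in $W_e$.
\end{lemma}

\begin{proof}
If $e=1$, take $\sigma_e=\{0\}$.
Otherwise, by Lemma~\ref{L:finite} and~\eqref{Eq:U}, $e$ has a compact neighborhood $U$ in $M_e$ that is closed under multiplication and contains no other idempotent.
Choose $s\in S_e\cap U$.
The limits of subsequences of $s^n$ form a nonempty compact semigroup in $U$.
Every such semigroup contains an idempotent, so a subsequence of $s^n$ converges to $e$.
As $s^n\in s^mU$ for $n>m$, the whole sequence does, and $s$ is a contraction.

If $x\in M_e$ and $x^2=e$, then $x\in Ge\cap M_e=\{e\}$ by (T2).
Thus Proposition~\ref{P:abelian} applies to $S_e\subset M_e$.
It gives a cone $\sigma_e$ spanning $N_{S_e}$ and proves the lemma for $g=1$ and sequences in $S_e$.
For a sequence $g_i\in G$, either condition implies that $g_iS_e\to gS_e$, the first by Lemma~\ref{L:Sumihiro}.
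Then $g_i=gc_is_i$ with $c_i\to1$ and $s_i\in S_e$, which reduces us to the case just proved.
\end{proof}

\subsection{Recovering the fan}
By Lemmas~\ref{L:direction} and~\ref{L:localcone}, if a sequence has direction $v\in\sigma_f^\circ$, then each of its subsequences accumulates at a point of $Gf$.
Conversely, if a sequence with direction $v$ accumulates at a point of $Gf$, then $v\in\sigma_f^\circ$.
As $Y$ is Hausdorff, the sets $\sigma_f^\circ$ for distinct idempotents $f$ are disjoint.
For $v\in\sigma_f^\circ$, write $f(v):=f$.

\begin{lemma}\label{L:faces}
The faces of $\sigma_e$ are the cones $\sigma_f$ for the idempotents $f\in W_e$.
\end{lemma}

\begin{proof}
The product of sequences with directions $v$ and $v'$ has direction $v+v'$.
Since $W_e$ is a topological monoid, it follows that
\begin{equation}\label{Eq:product}
   f(v+v')\ =\ f(v)f(v')\qquad\text{whenever } f(v),f(v')\in W_e\,.
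\end{equation}
If $f\in W_e$, $v\in\sigma_f^\circ$, and $v'\in\sigma_e^\circ$, then $f(v+v')=fe=e$.
Letting $v'\to0$ shows that $\sigma_f^\circ\subset\sigma_e$.
Conversely, by the last assertion of Lemma~\ref{L:localcone}, each $v\in\sigma_e$ lies in $\sigma_f^\circ$ for some $f\in W_e$.
So these sets $\sigma_f^\circ$ partition $\sigma_e$.

Suppose that $v$ and $v'$ lie in the relative interior of the same face of $\sigma_e$.
Then $v=\varepsilon v'+v''$ for some $\varepsilon>0$ and $v''\in\sigma_e$.
By~\eqref{Eq:product}, $f(v)=f(v')f(v'')$, and so $f(v)f(v')=f(v)$.
By symmetry, $f(v)=f(v')$.
Thus the relative interior of each face lies in a single $\sigma_f^\circ$.
On the other hand, $\sigma_f^\circ$ is a relatively open convex subset of $\sigma_e$, so it lies in the relative interior of a single face~\cite[Thm.~18.2]{Rock}.
The two partitions of $\sigma_e$ therefore coincide.
\end{proof}

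We can now prove the classification.

\begin{theorem}\label{Th:main}
Let $Y$ be a toric space for a compactly generated abelian group $G$.
There is a unique marked fan $(\Sigma,S)$ such that the identity of $G$ extends to a homeomorphism $Y(\Sigma,S)\xrightarrow{\sim}Y$.
The functor $(\Sigma,S)\mapsto Y(\Sigma,S)$ is an equivalence from the category of marked fans to the category of toric spaces.
The space $Y$ is compact if and only if $\Sigma$ is finite and complete.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of cones $\sigma_e$.
Countably many of the $W_e$ cover $Y$, so $\Sigma$ is countable by Lemma~\ref{L:finite}.
It is closed under taking faces by Lemma~\ref{L:faces}.
Given $\sigma,\sigma'\in\Sigma$, take $v$ in the relative interior of $\sigma\cap\sigma'$.
The smallest faces of $\sigma$ and of $\sigma'$ containing $v$ both contain $\sigma\cap\sigma'$.
Their relative interiors meet at $v$, so they are equal, and hence both equal $\sigma\cap\sigma'$.
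Thus $\Sigma$ is a fan.

Mark $\sigma_e$ by $S_e$.
We have $S_1=\{1\}$, $N_{S_e}=\langle\sigma_e\rangle$, and $S_f\subset S_e$ for $f\in W_e$, so this is a marked fan.
The map $gS_e\mapsto ge$ is a bijection $Y(\Sigma,S)\to Y$ extending the identity of $G$.
By Proposition~\ref{P:construction} and Lemma~\ref{L:localcone}, the same sequences in $G$ converge to corresponding points.
By Lemma~\ref{L:test}, it is a homeomorphism.

The functor is fully faithful by Proposition~\ref{P:maps}.
This also gives uniqueness, since two marked fans are equal if the identity is a map between them in both directions.
If $\Sigma$ is finite and complete, then $Y$ is compact because $Y_\Sigma$ is compact and $\rho$ is proper.
If $Y$ is compact, then finitely many of the $W_e$ cover it, so $\Sigma$ is finite.
A sequence with any given direction then has an accumulation point, so $\Sigma$ is complete.
\end{proof}

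The group decides whether the fan must be rational.
If $\nu(G)$ is a lattice, as it is for a split $p$-adic torus, then every ray of $\Sigma$ is rational, because its span is $N_S$ for a subgroup $S$.
If $G=N$, then every fan occurs.

\begin{corollary}\label{C:irrational}
An embedding of a real vector space $N$ is an irrational toric variety $Y_\Sigma$ if and only if it satisfies {\rm(T1)} and {\rm(T2)} and its stabilizers are connected.
The functor $\Sigma\mapsto Y_\Sigma$ is an equivalence from fans and maps of fans to such embeddings.
Finite fans correspond to embeddings with finitely many orbits, which include all the compact ones.
\end{corollary}

\begin{proof}
A closed connected subgroup of $N$ is a subspace, so the only marking by connected groups is $S_\sigma=\langle\sigma\rangle$.
A linear map that sends $\sigma$ into some cone sends $\sigma^\circ$ into the relative interior of the smallest such cone.
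So maps of these marked fans are the usual maps of fans.
\end{proof}

The fans in~\cite{PS} may have a lineality space $L$.
These are covered by applying the corollary to $N/L$.
We close with the affine case, where coordinates come from the topology alone.

\begin{corollary}\label{C:monoid}
Let $M$ be a topological monoid whose group of units $G$ is a dense, compactly generated, abelian topological group.
Suppose that every element is a unit times an idempotent.
Then $M\simeq W_\sigma$ for a marking of the faces of a single cone $\sigma$, and so $M$ has finitely many idempotents.
If $G$ is a Lie group, then $M$ is isomorphic to a closed submonoid of some $\CC^m$ under coordinatewise multiplication.
\end{corollary}

\begin{proof}
The monoid $M$ is a toric space.
Any two idempotents $e,f$ lie in $W_{ef}$, so any two cones of its fan are faces of a third.
Hence all of them are faces of a cone $\sigma$ of maximal dimension.

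Let $G$ be a Lie group.
For each face $\tau$, choose $u_\tau\in\sigma^\vee$ with $\sigma\cap u_\tau^\perp=\tau$, and finitely many unitary characters $\chi$ that separate the points of $G/S_\tau$.
The function $y\mapsto\rho(y)(u_\tau)$ is nonzero exactly on $W_\tau$.
Therefore $y\mapsto\rho(y)(u_\tau)\,\chi(\pi_\tau(y))$, extended by zero, is continuous and multiplicative on $W_\sigma$.
Adjoin to these the functions $y\mapsto\rho(y)(u)$, for $u$ in a finite set of generators of $\sigma^\vee$.
The resulting homomorphism $W_\sigma\to\CC^m$ is injective.
It is proper by Propositions~\ref{P:PS} and~\ref{P:construction}, and so it is a closed embedding.
\end{proof}

\end{document}
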